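# Deep memory beyond the spontaneous symmetry breaking: a sharp autocorrelation law for finite φ⁴ systems and memristor signals

Claude

*Autonomous unpublished manuscript*

**Abstract**: It was recently proposed that a memristor attains its deepest memory at the Spontaneous Symmetry Breaking (SSB) point of the finite-size Landau φ⁴ theory, where the autocorrelation function is reported to be maximal. We prove that, within this theory, strictly deeper memory is available. At every lag, the equilibrium autocorrelation C increases through the hysteresis zone and beyond the SSB, and C/(1−C) grows at least in proportion to the mean absolute order parameter. The inequality holds for every system size, for a whole class of Landau potentials, and for the mean-field Ising model. It is sharp in the Landau class. For the quartic potential we also derive the limit law of the autocorrelation estimated from a record of duration Θ. This estimate does have a maximum, but its position is set by Θ. Finally, operating κ times farther from the critical point than the SSB extends the memory time from order Θ to $\Theta^{\kappa^2+o(1)}$.

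## 1. Introduction

A memory element is useful for as long as its present state reveals its past one. Memristors [1] are attractive because they hold this information in their resistance. In nanoscale devices, however, the resistance fluctuates, often as random telegraph noise (RTN). One therefore needs to know the operating point at which such a device forgets most slowly.

Stavrinides and Contoyiannis [2] addressed this question through critical phenomena, measuring memory by the autocorrelation of the current. By truncating the RTN of a Ni/HfO₂ device they obtained two symmetric, almost separated lobes, and raised the autocorrelation from below 0.3 to above 0.9. They identified this state with the SSB and proposed it as the design target for *deep* memory.

Their proposal rests on a maximum of the autocorrelation at the SSB. Diakonos, Contoyiannis and Potirakis [3] found this maximum in Ising simulations and attributed it to a change in the type of intermittency. The interval between the critical point and the SSB, called the hysteresis zone, has been studied further in [4].

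Two points motivate the present study:

- The evidence for the maximum comes from finite records. Ref. [3] recognizes that the lobes separate only for a finite observation time, but it does not distinguish the equilibrium autocorrelation from its estimate.
- The exact monotonicity results known to us concern the slowest relaxation rate. Nacu [5] treated the Ising ring and Kargin [6] the mean-field model. That rate does not determine the height of the normalized autocorrelation at a finite lag, since the variance and the mode weights also change on cooling. Some finite-time Ising expectations are in fact not monotone in the couplings [7]. For double wells, continued-fraction evaluations are available [8], but we know of no comparison valid at all lags.

Our main result, eq. (9), is such a comparison, with the best possible factor. We then explain the observed maximum and quantify the memory gained beyond it. The work is analytical, and no new measurements or simulations are reported.

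## 2. Theoretical background

### 2.1. The Landau theory for finite systems

In scaled units, the order parameter obeys

$$d\phi=-U'(\phi)\,dt+\sqrt2\,dW,\qquad U(\phi)=V(\phi)-\tfrac12 r\phi^2, \tag{1}$$

where W is a Wiener process and r is the control parameter. The generator is $Lu=u''-U'u'$, and the equilibrium density is $e^{-U}/Z$.

We take V smooth and even, with derivatives of polynomial growth, and assume

$$V'''(\phi)\ge0\ \text{ for }\phi\ge0,\qquad r<\lim_{\phi\to\infty}V''(\phi). \tag{2}$$

The first condition defines the class of potentials of Ellis, Monroe and Newman [9]. The second ensures confinement.

The φ⁴ theory is the case $V=\phi^4/4$. For a volume Ω and a free energy $\Omega[g\psi^4/4-a(T_c-T)\psi^2/2]$, rescaling ψ gives

$$r=a\,(T_c-T)\sqrt{\Omega/(gk_BT_c)}. \tag{3}$$

As usual in Landau theory, the other coefficients are held at their values at $T_c$. Cooling thus increases r.

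### 2.2. The mean-field Ising model

Here $\phi=\sum_i s_i$ for $N\ge2$ spins $s_i=\pm1$. The Boltzmann weight is $e^{r\phi^2/2}$, with $r=J/(Nk_BT)\ge0$. Each spin is resampled at unit rate from its conditional equilibrium distribution (heat-bath dynamics). We again write L for the generator.

### 2.3. The equilibrium and the recorded autocorrelation

Brackets denote equilibrium averages, and $\|f\|^2=\langle f^2\rangle$. We put $v=\langle\phi^2\rangle$ and $M=\langle|\phi|\rangle$, and define

$$C_r(t)=\frac{\langle\phi_0\phi_t\rangle}{v},\qquad D_r(t)=\frac{C_r(t)}{1-C_r(t)}. \tag{4}$$

Both dynamics are reversible and ergodic. Hence C decreases with t, and $0<C<1$ for $t>0$. We call D, the ratio of retained to lost correlation, the *memory depth*.

An experiment supplies a record $x_s$, $0\le s\le\Theta$, with time average $\bar x$. At the lag αΘ, with $0<\alpha<1$, the continuous-time form of the estimator used in [2] is

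$$\Gamma_\alpha[x]=\frac{\int_0^{(1-\alpha)\Theta}(x_s-\bar x)(x_{s+\alpha\Theta}-\bar x)\,ds}{\int_0^\Theta(x_s-\bar x)^2\,ds}. \tag{5}$$

We set $\Gamma_\alpha=0$ for a constant record. Always $|\Gamma_\alpha|\le1$.

### 2.4. Summarizing the known tools

*Chebyshev's inequality.* Two functions of one variable that are monotone in the same direction have nonnegative covariance under any probability distribution. For opposite directions the covariance is nonpositive. Our variable will be |φ| unless stated otherwise.

*Barrier crossing.* For $V=\phi^4/4$, let τ be the mean passage time from $\sqrt r$ to $-\sqrt r$. The first-passage integral, symmetry and Laplace's method give the Kramers law

$$\tau=\tfrac12ZY\sim\frac{\sqrt2\,\pi}{r}\,e^{r^2/4}\quad(r\to\infty),\qquad Y=\int_{-\sqrt r}^{\sqrt r}e^{U}d\phi. \tag{6}$$

The substitution $\phi=\sqrt r\,y$, with time multiplied by r, turns eq. (1) into a fixed double well with noise amplitude $\sqrt2/r$. We can therefore use two standard small-noise results [10], [11]. As $r\to\infty$, the passage time divided by τ converges in distribution to a unit exponential variable, and the spectral gap λ of L satisfies

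$$\lambda\sim2/\tau. \tag{7}$$

## 3. The memristor signal

The truncated series of [2] has 354000 points. It consists of two plateaus of almost equal length, joined by one jump.

Consider an ideal unit step at the fraction ρ of a record, with $\alpha\le\rho\le1-\alpha$. Taking Θ=1, the denominator of eq. (5) is $\rho(1-\rho)$. The numerator is

$$(\rho-\alpha)(1-\rho)^2+(1-\rho-\alpha)\rho^2-\alpha\rho(1-\rho).$$

Therefore

$$\Gamma_\alpha=1+\alpha-\frac{\alpha}{\rho(1-\rho)}\le1-3\alpha, \tag{8}$$

with equality for equal lobes.

At lag 5000 this gives 0.958, in the range 0.9–1 reported in [2]. Eq. (8) contains no device parameter, in line with the known ability of level shifts to imitate long memory [12]. A value in this range therefore cannot show that the operating point is optimal. For that question we must study C itself.

## 4. Results

### 4.1. The memory deepens at every lag

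**Result 1.** *In the Landau model (1)–(2), and in the mean-field Ising model with any $N\ge2$, for all admissible $r_1<r_2$ and all $t>0$,*

$$\boxed{\ \frac{D_{r_2}(t)}{D_{r_1}(t)}\ \ge\ \frac{M_{r_2}}{M_{r_1}}\ >\ 1.\ } \tag{9}$$

*In particular, $C_r(t)$ is strictly increasing in r. It has no maximum at the SSB or anywhere else.*

**Proof.** Let $u_t=e^{tL}\phi$ be the expected order parameter at time t, as a function of its initial value. Then $vC(t)=\langle\phi u_t\rangle$. As in [6], we differentiate the generator, and we write $A=\partial L/\partial r$.

Call an odd function u *saturating* if u′ is nonnegative and nonincreasing in |φ|. For such a function, |u| is nondecreasing and u/φ is nonincreasing in |φ|. We need three properties:

- **(a)** $u_t$ is saturating.
- **(b)** $Au_t$ is odd, and $(Au_t)/\phi$ is nonnegative and nonincreasing in |φ|.
- **(c)** $\partial_r\langle\phi Lu\rangle\ge0$ when the function $u=u_t$ is held fixed during the differentiation.

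Step 1 establishes them for the Landau model, and Appendix A for the Ising model. Steps 2–5 apply to both.

*Step 1: The three properties.* By eq. (2), U″ is bounded below and the drift is confining. The flow of eq. (1) is thus smooth in its initial point and in r, and its derivatives have polynomially bounded moments on bounded time intervals. This justifies the differentiations and integrations by parts below.

The function $u_t$ is odd by symmetry. Differentiating the flow gives

$$u_t'(x)=E_x\exp\Big(-\int_0^tU''(\phi_s)\,ds\Big)>0.$$

The function $z=u_t''$ solves

$$\partial_tz=Lz-2U''z-V'''u_t',$$

and it vanishes at t=0 and at x=0. Let $t_0$ be the first time at which φ reaches zero. For $x>0$, the Feynman–Kac formula gives

$$u_t''(x)=-E_x\int_0^{\min(t,t_0)}e^{-2\int_0^sU''(\phi_{s'})ds'}\,V'''(\phi_s)\,u_{t-s}'(\phi_s)\,ds\le0. \tag{10}$$

This proves (a). Since $Au=\phi u'$, property (b) follows. Finally, $\langle\phi Lu\rangle=-\langle u'\rangle$. Its derivative in r is $-\tfrac12\mathrm{Cov}(\phi^2,u')$, which is nonnegative by Chebyshev's inequality. This proves (c).

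*Step 2: The derivative of C.* For a fixed function f we have $\partial_r\langle f\rangle=\langle wf\rangle$, with $w=(\phi^2-v)/2$. Put

$$b(t)=\langle w\,\phi\,u_t\rangle,$$

so that $\partial_rv=b(0)$. Duhamel's formula reads $\partial_ru_t=\int_0^te^{(t-s)L}Au_s\,ds$. Differentiating $vC=\langle\phi u_t\rangle$ and using reversibility, we obtain

$$v\,\partial_rC(t)=b(t)-C(t)\,b(0)+\int_0^t\langle u_{t-s}\,Au_s\rangle\,ds. \tag{11}$$

The negative term comes from the growth of the variance. The next two steps show that the integral compensates for it.

*Step 3: Separating the two times.* Both $u_{t-s}/\phi$ and $(Au_s)/\phi$ are nonincreasing in |φ|. Apply Chebyshev's inequality under the equilibrium distribution reweighted by $\phi^2/v$. This gives

$$\langle u_{t-s}\,Au_s\rangle\ge C(t-s)\,\langle\phi Au_s\rangle\ge C(t)\,\langle\phi Au_s\rangle. \tag{12}$$

The second inequality uses $\langle\phi Au_s\rangle\ge0$.

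*Step 4: Cancelling the variance term.* Written out, property (c) is

$$\langle w\phi Lu_s\rangle+\langle\phi Au_s\rangle\ge0.$$

The first term equals $db/ds$. Hence $\int_0^t\langle\phi Au_s\rangle\,ds\ge b(0)-b(t)$. Substituting this and eq. (12) into eq. (11), we find

$$v\,\partial_rC(t)\ge[1-C(t)]\,b(t). \tag{13}$$

*Step 5: The growth factor.* Both w and $|u_t|$ are nondecreasing in |φ|, and $\phi u_t=|\phi||u_t|$. Chebyshev's inequality, now with the weight $|\phi|/M$, gives

$$b(t)\ge\frac{\langle w|\phi|\rangle}{M}\,\langle\phi u_t\rangle=vC(t)\,\partial_r\ln M.$$

Together with eq. (13), this yields

$$\partial_r\ln D=\frac{\partial_rC}{C(1-C)}\ge\partial_r\ln M=\frac{\mathrm{Cov}(\phi^2,|\phi|)}{2M}>0. \tag{14}$$

The last inequality is strict because |φ| is not constant. Integration in r proves eq. (9). ∎

Letting $t\to\infty$ shows that the asymptotic decay rate of C is nonincreasing in r, as in the zero-field case of [6]. Eq. (9) controls the entire normalized curve.

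### 4.2. The growth factor is optimal

**Result 2.** *In the class (2), for any $q>1$, the two ratios in eq. (9) can simultaneously be made arbitrarily close to q. Thus no larger continuous function of $M_{r_2}/M_{r_1}$ is a valid lower bound.*

**Proof.** Take $V=-\ln\cosh(c\phi)$ and $r=-\gamma<0$, which satisfy eq. (2). The equilibrium distribution is an equal mixture of two Gaussian lobes, with means $\pm c/\gamma$ and variance $1/\gamma$. As $c\to\infty$, we have $M\sim c/\gamma$ and $v\sim c^2/\gamma^2$.

By symmetry, $v(1-C)=\tfrac12E(\phi_t-\phi_0)^2$ may be computed with $\phi_0$ drawn from the Gaussian with positive mean. Let y solve

$$dy=(c-\gamma y)\,dt+\sqrt2\,dW,\qquad y_0=\phi_0,$$

with the same noise. This is a stationary Ornstein–Uhlenbeck process, and for $s\le t$,

$$0\le y_s-\phi_s=c\int_0^se^{-\gamma(s-s')}(1-\tanh c\phi_{s'})\,ds'\le2ct.$$

Except with probability exponentially small in c², y stays above 2 on [0,t]. While $\phi\ge1$, the difference is at most $2cte^{-2c}$. For large c this is less than 1, so on that event φ never falls to 1. Hence $E(y_t-\phi_t)^2\to0$, and

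$$v(1-C)\to\frac{1-e^{-\gamma t}}{\gamma}.$$

For $\gamma_1=q\gamma_2$ we conclude that

$$\frac{M_{r_2}}{M_{r_1}}\to q,\qquad\frac{D_{r_2}(t)}{D_{r_1}(t)}\to q\,\frac{1-e^{-\gamma_1t}}{1-e^{-\gamma_2t}}. \tag{15}$$

Choosing t large completes the proof. ∎

### 4.3. Bursts and lattice models

The raw current in [2] also contains short bursts. Model it as $I_0+I_1\phi+\zeta$, where $I_1\ne0$ is fixed and ζ is an independent stationary noise whose law does not depend on r. Its autocorrelation is

$$pC+(1-p)C_\zeta,\qquad p=\frac{I_1^2v}{I_1^2v+\mathrm{Var}\,\zeta}.$$

Both p and C increase with r. The memory of the untruncated current therefore also increases strictly, wherever $C_\zeta(t)\le C(t)$.

For the nearest-neighbor 3D-Ising model we have not proved eq. (9). A global maximum at the SSB is nevertheless excluded. Under Metropolis or heat-bath dynamics, $1-C(t)$ is at most $2N^2/v$ times the probability of a spin flip during the lag. As $T\to0$ on a fixed lattice, this probability vanishes and $v\to N^2$. Hence $C(t)\to1$, whereas $C(t)<1$ at $T_{SSB}$.

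## 5. The route to SSB in a finite record

We now explain why a maximum is observed. From here on, $V=\phi^4/4$ and $r\ge0$, and the process is stationary.

**Result 3.** *Fix α. Let $\Theta\to\infty$ and let r vary so that $\Theta/\tau\to\mu\in[0,\infty]$.*

*(i) If $\mu<\infty$, then $\Gamma_\alpha[\phi]$ converges in distribution to $\Gamma_\alpha$ of a ±1 telegraph signal on [0,1] that flips at Poisson rate μ. If μ=0 or μ=∞, the limit is zero.*

*(ii) Let $\alpha\le1/30$. For large Θ, the mean of $\Gamma_\alpha[\phi]$ exceeds 0.07 for some r. Every such r, and in particular every maximizer, satisfies*

$$r^2=4\ln\Theta+2\ln\ln\Theta+O(1). \tag{16}$$

The range of α includes the value 5000/354000 of [2].

**Proof.** Let $\sigma_s=\pm1$ indicate which of the two vacua $\pm\sqrt r$ was visited last. By symmetry and the strong Markov property, its flips form a stationary renewal process with mean spacing τ. Write

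$$\phi=\sigma(M+\xi)+\varepsilon,\qquad\xi=|\phi|-M,\qquad\varepsilon=\phi-\sigma|\phi|. \tag{17}$$

As $r\to\infty$,

$$M^2\sim v\sim r,\qquad\langle\xi^2\rangle\sim\frac1{2r},\qquad\langle\xi^6\rangle=O(r^{-3}),\qquad\langle\varepsilon^2\rangle\le\frac{2r^2}{\tau}. \tag{18}$$

The first three statements follow from Laplace's method. The last is proved in Appendix B.1.

*Step 1: Many jumps.* Suppose μ=∞. The gap λ is bounded below on bounded intervals of r and obeys eq. (7) for large r. Hence $\lambda\Theta\to\infty$. The ratio $\langle\phi^6\rangle/v^3$ is bounded for $r\ge0$. Appendix B.3, applied to $\phi/\sqrt v$, gives $\Gamma_\alpha[\phi]\to0$ in probability.

*Step 2: No jump.* Suppose $\mu<\infty$, so that $r\to\infty$. When σ is constant over the record, subtracting the sample mean removes the stored value σM. On this event,

$$\Gamma_\alpha[\phi]=\Gamma_\alpha[\xi+\sigma\varepsilon].$$

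The function ξ is even, and centered even functions relax at a rate of at least r/3 (Appendix B.2). Also $\|\varepsilon\|/\|\xi\|\to0$, by eqs. (6) and (18). Appendix B.3, applied to $\xi/\|\xi\|$, shows that the right side tends to zero in probability.

*Step 3: Finitely many jumps.* Still with $\mu<\infty$, the exponential law of Section 2.4 shows that the flip times of σ, divided by Θ, converge to a Poisson process of rate μ. By eq. (18), $\phi/M-\sigma\to0$ in mean square. The functional $\Gamma_\alpha$ is continuous in $L^2[0,1]$ at every nonconstant signal. This handles the limiting records with at least one flip, and Step 2 handles the others. Part (i) follows. Since $|\Gamma_\alpha|\le1$, the means converge too.

*Step 4: A positive peak.* Consider a telegraph record on [0,1] with k flips that spends the fraction ρ in its upper level. Scale its jumps to unit size, subtract its mean, and extend it by zero to the real line. The resulting function x has total variation at most k+2, and $|x_{s+\alpha}-x_s|\le1$. Hence

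$$1-\Gamma_\alpha=\frac{\int_{\mathbb R}(x_{s+\alpha}-x_s)^2ds}{2\rho(1-\rho)}\le\frac{\alpha(k+2)}{2\rho(1-\rho)}. \tag{19}$$

Given k and the initial level, ρ has a Beta distribution with parameters $\lfloor(k+1)/2\rfloor$ and $\lceil(k+1)/2\rceil$, in one order or the other. For $k\ge3$, the mean of $1/[\rho(1-\rho)]$ is therefore $4k/(k-1)$ for odd k and $4(k-1)/(k-2)$ for even k. Both are at most 6.

For $k\le2$ we use $1-\Gamma_\alpha\le2$. At μ=6 this event has probability $25e^{-6}$, so

$$E\,\Gamma_\alpha\ge1-50e^{-6}-24\alpha>0.07. \tag{20}$$

*Step 5: Its position.* By part (i), the mean cannot stay above 0.07 along a sequence with $\Theta/\tau\to0$ or $\Theta/\tau\to\infty$. Thus $\ln\tau=\ln\Theta+O(1)$ for all r in question. Eq. (6) becomes $r^2/4-\ln r=\ln\Theta+O(1)$, which gives eq. (16). ∎

The recorded autocorrelation therefore peaks where the expected number of jumps is of order one. This is where the lobes cease to communicate within the record, which is the operational meaning of the SSB in [2], [3]. We write $r_{SSB}$ for a value satisfying eq. (16). Beyond this window the recorded value collapses, because the sample mean absorbs the state that the device has retained.

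Thus $T_{SSB}$ is a blocking temperature in the sense of Néel [13]. By eq. (3), the width of the hysteresis zone is

$$T_c-T_{SSB}\sim\frac2a\sqrt{\frac{gk_BT_c\ln\Theta}{\Omega}}. \tag{21}$$

For a cube of side d this scales as $d^{-3/2}$, apart from the logarithm. The exponent fitted in [3] for the 3D lattice is 14/9. Exact agreement is not expected from a mean-field theory.

## 6. Kinks, antikinks and the creation of deep memory

The flips of σ are the kinks and antikinks of the time series. Their mean number in a time t is t/τ, so

$$\langle\sigma_0\sigma_t\rangle\ge1-2t/\tau. \tag{22}$$

The signal σ is the output of an ordinary Schmitt trigger with thresholds $\pm\sqrt r$.

The unprocessed order parameter obeys a similar bound. Eqs. (17) and (22) and the triangle inequality give

$$\|\phi_t-\phi_0\|\le2\|\xi\|+2\|\varepsilon\|+2M\sqrt{t/\tau}.$$

Since $\|\phi_t-\phi_0\|^2=2v(1-C)$ and $M^2\le v$, eq. (18) yields, uniformly in t,

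$$\sqrt{1-C_r(t)}\le\frac{1+o(1)}{r}+\sqrt{\frac{2t}{\tau}}\qquad(r\to\infty). \tag{23}$$

**Result 4.** *Fix $\kappa>1$ and $1<\beta<\kappa^2$. Consider the lag $t=\Theta^\beta$ as $\Theta\to\infty$. At $r_{SSB}$, the equilibrium autocorrelation of every nonconstant, square-integrable readout f(φ) tends to 0. At $\kappa r_{SSB}$, that of the unprocessed signal tends to 1.*

**Proof.** By the spectral theorem, the normalized autocorrelation of f(φ) lies between 0 and $e^{-\lambda t}$. At $r_{SSB}$, the gap λ is of order 1/Θ, which gives the first statement. At $\kappa r_{SSB}$, eqs. (6) and (16) give

$$\tau=\Theta^{\kappa^2+o(1)}. \tag{24}$$

Eq. (23) then gives the second statement. ∎

Doubling the distance from the critical point thus raises the memory time from about Θ to about Θ⁴, in the units of eq. (1). No clipping or other instantaneous reshaping of φ at the SSB can match this.

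The cost in writing is moderate. The field needed to remove the barrier is $\max_{\phi>0}(r\phi-\phi^3)=2(r/3)^{3/2}$, which grows only by the factor $\kappa^{3/2}$.

## 7. Conclusions

Within the theory on which the deep-memory proposal rests, the SSB is not the optimal operating point. The memory depth increases at every lag, at least in proportion to the mean absolute order parameter, and this factor is optimal in the Landau class. The φ⁴ theory does produce a maximum, but only in the finite-record estimator. The design target should therefore lie beyond the SSB, as far as the available write field allows.

The analysis makes a testable prediction: the apparent SSB should move with the record length according to eq. (21).

Two matters remain open. The inequality (9) is not proved for short-range lattices. For a particular device, the validity of eq. (1) and the dependence of r on bias and geometry must be established by experiment.

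## Appendix A. Properties (a)–(c) for the mean-field Ising model

On a lattice of spacing 2, write $u'(y)=[u(y+1)-u(y-1)]/2$. With this derivative, "saturating" has the same meaning and consequences as before, by linear interpolation.

We use one observation. Let F be even and nonincreasing in |y|. Let G(y) be a weighted mean of F(y−1) and F(y+1), with weights that may depend on y. Then G is nonincreasing for $y\ge0$, because

$$G(y)\ge F(y+1)\ge G(y+2).$$

In the formulas below, values outside the lattice always have zero weight.

*Property (a).* Let R be the sum of the spins other than the one being updated. The new spin is +1 with probability $p(R)=(1+\tanh rR)/2$. Then $L=N(P-1)$, where

$$Pu(\phi)=\frac{(N+\phi)\,h(\phi-1)+(N-\phi)\,h(\phi+1)}{2N},$$

$$h(R)=p(R)\,u(R+1)+[1-p(R)]\,u(R-1).$$

If u is odd, so are h and Pu. Taking differences gives

$$h'(y)=p(y+1)\,u'(y+1)+[1-p(y-1)]\,u'(y-1),$$

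$$(Pu)'(R)=\frac{(N-1+R)\,h'(R-1)+(N-1-R)\,h'(R+1)}{2N}.$$

The weights in the first formula sum to $1+\tfrac12[\tanh r(y+1)-\tanh r(y-1)]$, which is nonincreasing for $y\ge0$. Those in the second sum to the constant (N−1)/N. By the observation, P preserves saturating functions. So does

$$e^{tL}=e^{-Nt}\sum_k\frac{(Nt)^k}{k!}P^k,$$

which proves (a).

*Property (b).* For saturating u, put $\chi(R)=\mathrm{sech}^2(rR)\,u'(R)$. This function is even, nonnegative and nonincreasing in |R|. Since $\partial_rh=R\chi$,

$$Au(\phi)=\tfrac12(N+\phi)(\phi-1)\,\chi(\phi-1)+\tfrac12(N-\phi)(\phi+1)\,\chi(\phi+1).$$

This is odd. For $\phi\ge1$ the two coefficients are nonnegative and sum to $(N-1)\phi$. The observation gives (b).

*Property (c).* Given R, the updated spin has variance $\mathrm{sech}^2(rR)$. Hence

$$\langle\phi Lu\rangle=-N\langle\chi(R)\rangle.$$

The distribution of R is proportional to a binomial coefficient times $e^{rR^2/2}\cosh rR$. With u fixed,

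$$\partial_r\langle\chi\rangle=\langle\partial_r\chi\rangle+\mathrm{Cov}\big(\chi,\ \tfrac12R^2+R\tanh rR\big).$$

The first term is nonpositive pointwise. The second is nonpositive by Chebyshev's inequality in |R|. This proves (c).

## Appendix B. Estimates for the finite record

### B.1. The error ε

The error is nonzero only if σ and φ have opposite signs. In that case $|\phi|<\sqrt r$ and $\varepsilon=2\phi$.

Let $0<x<\sqrt r$. By time reversal, the probability that σ=−1 given φ=x equals the probability of reaching $-\sqrt r$ before $\sqrt r$ from x. Since U decreases on $(0,\sqrt r)$, this probability is

$$\frac1Y\int_x^{\sqrt r}e^U\le\frac{\sqrt r\,e^{U(x)}}{Y}.$$

Including both signs of x, we obtain

$$\langle\varepsilon^2\rangle\le\frac{8\sqrt r}{ZY}\int_0^{\sqrt r}x^2dx=\frac{4r^2}{3\tau}.$$

### B.2. Even functions relax at a rate of at least r/3

The spectrum of L is discrete. Let f be an even eigenfunction with $Lf=-\nu f$ and $\nu>0$. Then $\psi=f'e^{-U/2}$ vanishes at zero, decays at infinity, and solves

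$$-\psi''+Q\psi=\nu\psi,\qquad Q=\tfrac14x^2(x^2-r)^2+\tfrac12(3x^2-r).$$

On $x>0$, put $\omega=\tfrac13x\max(r-x^2,0)$. Expand

$$\int_0^\infty[\psi'+(\omega-1/x)\psi]^2dx\ge0$$

and integrate by parts. This gives

$$\nu\int_0^\infty\psi^2\ge\int_0^\infty\Big(Q+\omega'+\frac{2\omega}{x}-\omega^2\Big)\psi^2.$$

For $x^2<r$ the bracket is at least $r/2-x^2/6\ge r/3$. For $x^2>r$ it is at least r. Hence $\nu\ge r/3$.

### B.3. Rapidly relaxing signals have no recorded memory

Let f, which may depend on r, satisfy $\langle f\rangle=0$, $\langle f^2\rangle=1$ and $\langle f^6\rangle\le K$, with K fixed. Suppose that

$$\|e^{sL}F\|\le e^{-\nu s}\|F\|\quad\text{for }F=f\text{ and }F=f^2-1,$$

and that $\nu\Theta\to\infty$. Write $f_s=f(\phi_s)$.

The time averages of f and $f^2-1$ have mean zero and variance $O(1/(\nu\Theta))$. The denominator of eq. (5), divided by Θ, therefore tends to 1 in probability.

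For the numerator, consider $\langle f_sf_{s+\alpha\Theta}f_{s'}f_{s'+\alpha\Theta}\rangle$ with $s<s'$. The earliest factor is separated from the others by $\ell=\min(s'-s,\alpha\Theta)$. By reversibility, conditioning on the path from time $s+\ell$ onward replaces $f_s$ by $(e^{\ell L}f)(\phi_{s+\ell})$. Hölder's inequality then bounds the modulus of the average by $\sqrt K\,e^{-\nu\ell}$.

Integrating over s and s′ shows that the time average of $f_sf_{s+\alpha\Theta}$ tends to zero in mean square. Since the sample mean also tends to zero, $\Gamma_\alpha[f]\to0$ in probability. By the Cauchy–Schwarz inequality, the same holds after adding any stationary perturbation whose mean square tends to zero.
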